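\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The magnetic phase boundary of mean field multipartite spin glasses, without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many parties of Ising spins whose Gaussian couplings have arbitrary means and variances, both within and between parties, and we determine when the system is magnetized. At every temperature, and with no convexity assumption, order sets in continuously, exactly when an eigenvalue built from the means and from the susceptibilities of the unbiased glass exceeds one. Up to this threshold the pressure does not depend on the means.

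For the bipartite Sherrington-Kirkpatrick model we obtain the boundary in closed form, for every ratio of the party sizes: it is a vertical line throughout the glassy phase. When the means are proportional to the variances, we classify the models with a vertical boundary and prove that all the others are reentrant.
\end{abstract}

\section{Introduction}

A few large populations, each homogeneous and coupled to the others, are a common description of two-sublattice magnets \cite{KS}, social groups \cite{GC} and layered neural networks \cite{ABCM}. Their couplings usually have a systematic part and a random part. The first question is whether the systematic part produces order in spite of the random one.

Barra, Galluzzi, Guerra, Pizzoferrato and Tantari \cite{B} treated the two parts separately, for two fully interacting parties. They found the pressure of the ferromagnet. For the spin glass they found the replica symmetric approximation, and showed that it is an upper bound when the matrix of variances is positive semidefinite. Under this convexity condition the exact pressure was obtained in \cite{BCMT,Pan}. The non-convex case, which contains the bipartite Sherrington-Kirkpatrick (SK) model, was solved only in 2026. Following the Hamilton-Jacobi approach of \cite{Mou}, Chen, Issa and Mourrat \cite{CIM1} treated zero field, and Boursier and Mourrat \cite{BM} treated prescribed magnetizations; see \cite{CHI} for vector spins.

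When both parts are present, these results express the pressure as a maximum, over the magnetizations, of a min-max over paths. They do not say where the maximum lies. For a single party, Toulouse \cite{Tou} predicted a vertical boundary between the spin glass and the ferromagnet. After the work of W.-K.~Chen \cite{Che} and of Dey and Kang \cite{DK}, this was proved by Pei \cite{Pei}, using Lopatto's description of the Parisi measure \cite{Lop}; reentrant boundaries in other models are also studied in \cite{Pei}. To our knowledge, the boundary inside the glassy phase was not known for the bipartite model, nor for a general matrix of variances.

Here we locate it for any number of parties. The one-party argument combines a quadratic bound on the response to a field with the value of the zero-field susceptibility. Neither step carries over directly. Guerra's bound \cite{Gue} is unavailable without convexity, because its remainder has no sign. We show that a sign is recovered when the trial order parameter is moved in the same direction in all parties, and that a change of magnetization has precisely this effect. For the second step we sharpen a differential inequality of \cite{Lop} into a form which can be added over the parties.

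The paper has two parts. The first gives the criterion for magnetic order, for all means and variances. The second evaluates it in the glassy phase. The results taken from \cite{BM,CIM2,Lop} are stated where they are used.

\section{The onset of magnetic order}

\subsection{The Model}

The spins $\sigma_i=\pm1$, $i\le N$, are divided into parties $I_s$, with $s$ in a finite set $\mathcal S$ and $|I_s|/N\to\alpha_s>0$. Let $K$ and $\Delta$ be symmetric matrices, with $\Delta_{st}\ge0$ and no other restriction. With independent standard Gaussians $J_{ij}$, the Hamiltonian is
\begin{equation}\label{H}
H_N(\sigma)=-\sum_{s,t}\ \sum_{i\in I_s,\,j\in I_t}\Big(\frac{K_{st}}{2N}+\sqrt{\frac{\Delta_{st}}{2N}}\,J_{ij}\Big)\sigma_i\sigma_j-\sum_sh_s\sum_{i\in I_s}\sigma_i .
\end{equation}
The temperature is absorbed in the parameters. The ferromagnet and the spin glass of \cite{B} are the two-party cases $\Delta=0$ and $K=0$, at $h=0$. We use the following quantities:
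\[
\begin{array}{ll}
\text{Boltzmann state}&\omega(\mathcal O)=Z_N^{-1}\sum_\sigma\mathcal O(\sigma)e^{-H_N(\sigma)},\quad Z_N=\sum_\sigma e^{-H_N(\sigma)},\\[3pt]
\text{Magnetizations}&m_s(\sigma)=|I_s|^{-1}\sum_{i\in I_s}\sigma_i,\\[3pt]
\text{Quenched pressure}&A(K,\Delta,h)=\lim_N N^{-1}\E\ln Z_N .
\end{array}
\]
On $\mathbb R^{\mathcal S}$ put
\[
(x,y)=\sum_s\alpha_sx_sy_s,\quad(\D x)_s=\sum_t\Delta_{st}\alpha_tx_t,\quad(\K x)_s=\sum_tK_{st}\alpha_tx_t,\quad\xi(x)=\tfrac12(x,\D x).
\]
Both $\D$ and $\K$ are self-adjoint. Vectors are identified with diagonal matrices, operations on them are componentwise, and $\lambda(\cdot)$ denotes the largest eigenvalue.

Let $\Q$ be the set of bounded, nondecreasing, right-continuous paths $q:[0,1)\to[0,\infty)$. For $q\in\Q$, let $\zeta(r)=|\{u:q(u)\le r\}|$, and let $U=U_q$ solve the Parisi equation
\begin{equation}\label{pde}
U_r+\tfrac12\big(U_{xx}+\zeta(r)U_x^2\big)=0,\qquad U(R,x)=\ln\cosh x-R/2 .
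\end{equation}
The choice of $R\ge\sup q$ is immaterial. For $\mu\in[-1,1]$, $m\in[-1,1]^{\mathcal S}$ and $A_0=\ln2+\xi(\mathbf 1)/2$, define
\[
\phi_\mu(q)=\inf_x\{U_q(0,x)-\mu x\},\qquad V_\mu(p)=\sup_{q\in\Q}\Big\{\phi_\mu(q)+\frac12\int pq\Big\},
\]
\[
\HH_m(p)=A_0+\sum_s\alpha_sV_{m_s}(p_s)-\frac12\int\xi(p),\qquad a(m)=\inf_{p\in\Q^{\mathcal S}}\HH_m(p).
\]
Integrals without limits are over $u\in[0,1)$. We rely on three known results.
\begin{itemize}
\item[(A)] The function $a$ is continuous. For $K=0$ and $h=0$, the quenched pressure restricted to $\{m(\sigma)=m\}$ differs from $a(m)$ by $o(1)$, uniformly in $m$ \cite[Theorem 1.2]{BM}.
\item[(B)] Each $\phi_\mu$ is concave on $\Q$ \cite{BM}. The case $\mu=0$ is in \cite{CIM1,Ho}.
\item[(C)] The functional $\HH_0$ has a unique minimizer $p^0$ \cite[Theorem 2.7]{CIM2}.
\end{itemize}
In those papers signs are reversed, their parameter $t$ is $1/2$, and their paths are $\alpha_sp_s$ and $q_s/2$.

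There are polynomially many values of $m(\sigma)$. Hence (A) and Gaussian concentration give
\begin{equation}\label{max}
A(K,\Delta,h)=\max_m\big\{a(m)+\tfrac12(m,\K m)+(h,m)\big\},
\end{equation}
and under $\E\omega$ the vector $m(\sigma)$ concentrates on the set of maximizers. Finally set $q^0=\D p^0$ and
\[
\chi_s=1-\int p^0_s,\qquad \mathcal I_s(\mu)=\phi_0(q^0_s)-\phi_\mu(q^0_s),\qquad\Lambda=\lambda(\chi\K).
\]
We shall see that $\chi_s>0$. Neither $\chi$ nor $\mathcal I$ depends on $K$.

\begin{theorem}\label{T1}
The following statements hold for all $K$ and $\Delta$.
\begin{itemize}
\item[(i)] For every $m\ne0$,
\begin{equation}\label{global}
a(m)\le a(0)-\sum_s\alpha_s\mathcal I_s(m_s)<a(0)-\tfrac12(m,\chi^{-1}m).
\end{equation}
Moreover $a(m)=a(0)-\frac12(m,\chi^{-1}m)+o(|m|^2)$ as $m\to0$.
\item[(ii)] Let $h=0$. If $\Lambda\le1$, then $A(K,\Delta,0)=A(0,\Delta,0)$, and $\E\omega(|m|>\varepsilon)\to0$ for every $\varepsilon>0$. If $\Lambda>1$, then $A(K,\Delta,0)>A(0,\Delta,0)$ and the system is magnetized: $\E\omega(|m|<\varepsilon)\to0$ for some $\varepsilon>0$.
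\item[(iii)] The onset of order is continuous. At $h=0$, all maximizers in \eqref{max} tend to $0$ when $(K,\Delta)$ tends to a point where $\Lambda\le1$.
\item[(iv)] If $\Lambda<1$, then
\[
A(K,\Delta,h)\le A(0,\Delta,0)+\tfrac12\big(h,(\chi^{-1}-\K)^{-1}h\big)
\]
for all $h$, with equality up to $o(|h|^2)$ as $h\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
By (iv), $\chi_s$ is the equilibrium susceptibility of party $s$ in the unbiased glass. The matrix $K$ may have entries of both signs, so antiferromagnetic order is covered too. When $\Delta=0$, the first inequality in \eqref{global} is an equality, and \eqref{max} gives the ferromagnetic pressure of \cite{B}.
\end{remark}

\subsection{First step: The Hamilton-Jacobi framework}

We begin with the one-body problem. Let $dX_r=\zeta U_x(r,X_r)\,dr+dB_r$ with $X_0=x$, and put
\[
\Gamma_{q,x}(r)=\E\,U_x(r,X_r)^2 .
\]
The following facts are standard \cite{AC,JT}, \cite[Section 2]{Lop}. The function $U$ is even in $x$, with $0<U_{xx}\le1$, and $U_x$ increases from $-1$ to $1$. For fixed $R$, its space derivatives are bounded uniformly in $q$, and they depend continuously on $q\in L^1$ in the uniform norm. Along $X$, the process $U_x$ is a martingale and $U_{xx}$ has drift $-\zeta U_{xx}^2$. Thus $U_{xx}$ is at least a constant times $e^{-2|x|}$. Moreover $\Gamma\in C^1$ and
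\begin{equation}\label{Gder}
\Gamma'=\E\,U_{xx}^2,\qquad\Gamma''=\E\big[U_{xxx}^2-2\zeta U_{xx}^3\big]\quad\text{a.e.}
\end{equation}
For two paths bounded by $R$, with $d=\|\tilde q-q\|_{L^1}$,
\begin{equation}\label{pert}
\begin{gathered}
U_{\tilde q}(0,x)-U_q(0,x)=-\frac12\int\!\!\int_{q(u)}^{\tilde q(u)}\Gamma_{q,x}(r)\,dr\,du+O(d^2),\\
\|\Gamma_{\tilde q,\tilde x}-\Gamma_{q,x}\|_\infty=O(d+|\tilde x-x|).
\end{gathered}
\end{equation}
Indeed, $F=U_{\tilde q}-U_q$ satisfies $\|F_x\|_\infty=O(d)$ \cite{JT}. It\^o's formula gives
\[
F(0,x)=\frac12\E\int_0^R\big[(\tilde\zeta-\zeta)(U_{\tilde q})_x^2+\zeta F_x^2\big](r,X_r)\,dr,
\]
which yields the first line of \eqref{pert}. Gronwall's lemma yields the second. In particular, $\phi_\mu$ is $\frac12$-Lipschitz in $L^1$.

The next lemma collects monotonicity properties of a familiar kind; compare \cite{Pan05,Lop,Pei}.

\begin{lemma}\label{L1}
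For every $q\in\Q$:
\begin{itemize}
\item[(a)] $U_{xx}(0,0)=1-\int\Gamma_{q,0}\circ q$;
\item[(b)] $U_{xxx}(0,x)<0$ for $x>0$;
\item[(c)] $\Gamma_{q,x}\ge\Gamma_{q,0}$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $U_{xx}(0,0)=1-\Gamma(R)+\int_0^R\zeta\,\Gamma'\,dr$. Integrate by parts.

(b) The function $Z=U_{xxx}$ solves $Z_r+\frac12Z_{xx}+\zeta U_xZ_x+3\zeta U_{xx}Z=0$. It vanishes at $x=0$, and it is negative for $x>0$ at $r=R$. Apply the Feynman-Kac formula to $X$ killed at $0$, which survives with positive probability.

(c) Run the diffusions started at $x$ and at $0$ independently until their absolute values meet. Since the drift is odd, they can then be continued as equal or opposite processes. The first always dominates the second in absolute value, and $U_x^2$ increases with $|x|$.
\end{proof}

For $|\mu|<1$, let $x$ be the solution of $U_x(0,x)=\mu$, which depends continuously on $q$, and define
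\[
T_\mu q=\Gamma_{q,x}\circ q\in\Q .
\]
By \eqref{pert} and the envelope theorem, the derivative of $\phi_\mu$ at $q$ in the direction $\tilde q-q$ is $-\frac12\int(T_\mu q)(\tilde q-q)$. Together with (B) and Lemma \ref{L1}(c), this gives
\begin{equation}\label{tangent}
V_\mu(T_\mu q)=\phi_\mu(q)+\frac12\int(T_\mu q)\,q,\qquad T_\mu q\ge T_0q .
\end{equation}
For vectors we write $T_mq=(T_{m_s}q_s)_s$. The Parisi functional at magnetization $m$ is
\[
\PP_m(p)=A_0+\sum_s\alpha_s\phi_{m_s}\big((\D p)_s\big)+\frac12\int\xi(p).
\]

\begin{lemma}\label{L2}
For $m\in(-1,1)^{\mathcal S}$, the functional $\HH_m$ has a minimizer. Every minimizer $p$ satisfies
\[
a(m)=\PP_m(p),\qquad T_0\D p\le p\le T_m\D p .
\]
In particular $p^0=T_0q^0$, and $\chi_s=(U_{q_s^0})_{xx}(0,0)>0$. If $(m,\Delta')\to(0,\Delta)$, the corresponding minimizers converge to $p^0$ in $L^1$.
\end{lemma}

\begin{proof}
Testing with large multiples of $\mathbf 1_{[u,1)}$ shows that $V_\mu(p)=\infty$ unless $p\le1$. Paths bounded by $1$ form a compact set in $L^1$. Also $V_\mu(p)$ is convex in $p$ and jointly lower semicontinuous in $(\mu,p)$. Hence a minimizer exists, and $a$ is jointly continuous in $(m,\Delta)$ by (A). The last assertion then follows from (C).

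Let $p$ be a minimizer, $q=\D p$ and $\hat p=T_mq$. Compare $p$ with $p+\varepsilon(\hat p-p)$, use the convexity of $V$, and let $\varepsilon\downarrow0$. By \eqref{tangent},
\[
\sum_s\alpha_s\Big[V_{m_s}(p_s)-\frac12\int p_sq_s\Big]\le\sum_s\alpha_s\Big[V_{m_s}(\hat p_s)-\frac12\int\hat p_sq_s\Big]=\sum_s\alpha_s\phi_{m_s}(q_s).
\]
The opposite inequality holds term by term. So $q_s$ attains the supremum defining $V_{m_s}(p_s)$, which gives $a(m)=\PP_m(p)$. It also gives $\int(p_s-\hat p_s)(\tilde q-q_s)\le0$ for all $\tilde q\in\Q$.

Put $F(u)=\int_u^1(p_s-\hat p_s)$. The choice $\tilde q=q_s+\mathbf 1_{[u,1)}$ shows $F\le0$. The choices $\tilde q=0$ and $\tilde q=2q_s$ show $\int F\,dq_s=0$, where $dq_s$ includes the mass $q_s(0)$ at the origin. Thus $F$ vanishes at $1$ and on the support of $dq_s$, and $p_s=\hat p_s$ a.e.\ on that support.

On each complementary interval $\hat p_s$ is constant, so $F$ is concave there. It is nonpositive and vanishes at the right end. Hence $F'\ge0$, that is, $p_s\le\hat p_s$. If $q_s>0$ on the interval, then $F$ also vanishes at the left end, so $p_s=\hat p_s\ge T_0q_s$. Where $q_s=0$ we have $T_0q_s=0\le p_s$. The inequalities extend to every $u$ by right-continuity. The formula for $\chi_s$ is Lemma \ref{L1}(a).
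\end{proof}

\subsection{Second step: Sum rule}

\begin{proposition}\label{P1}
For $m\in(-1,1)^{\mathcal S}$ and $p\in\Q^{\mathcal S}$,
\begin{equation}\label{sumrule}
a(m)\le\PP_m(p)-\frac12\int\xi\big(T_m\D p-p\big).
\end{equation}
In particular, $a(m)\le\PP_m(p)$ whenever $T_m\D p\ge p$ or $T_m\D p\le p$.
\end{proposition}

\begin{proof}
Let $\hat p=T_m\D p$. By \eqref{tangent} and the identity $\xi(\hat p-p)=\xi(\hat p)-(\hat p,\D p)+\xi(p)$, the right side of \eqref{sumrule} equals $\HH_m(\hat p)$. Since the entries of $\Delta$ are nonnegative, $\xi$ is nonnegative on vectors whose entries all have the same sign.
\end{proof}

For a constant path solving the self-consistency equations, the remainder vanishes. So the replica symmetric bound of \cite{B} holds for all variances, as also follows from \cite{CIM1}. We now apply the sum rule in both directions.

\begin{proof}[Proof of Theorem \ref{T1}]
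Let $m\in(-1,1)^{\mathcal S}$. Since $T_mq^0\ge T_0q^0=p^0$, Proposition \ref{P1} gives
\[
a(m)\le\PP_m(p^0)=a(0)-\sum_s\alpha_s\mathcal I_s(m_s).
\]
This extends to the closed cube by continuity. With $U=U_{q_s^0}$ we have
\[
\mathcal I_s(\mu)=\sup_x\{\mu x-U(0,x)+U(0,0)\}.
\]
By Lemma \ref{L1}(b), $U(0,x)-U(0,0)<\chi_sx^2/2$ for $x\ne0$. Taking $x=\mu/\chi_s$ proves \eqref{global}.

Conversely, let $p^m$ minimize $\HH_m$, and let $q^m=\D p^m$. By Lemma \ref{L2}, $T_0q^m\le p^m$. So Proposition \ref{P1}, now at zero magnetization, gives
\[
a(0)\le\PP_0(p^m)=a(m)+\sum_s\alpha_s\big[\phi_0(q^m_s)-\phi_{m_s}(q_s^m)\big].
\]
As $m\to0$ we have $q^m\to q^0$. Hence $(U_{q_s^m})_{xx}(0,0)\to\chi_s$, with uniformly bounded third derivatives. The bracket is therefore $(1+o(1))\,m_s^2/(2\chi_s)$, and (i) follows.

The condition $\Lambda\le1$ means that $(m,\K m)\le(m,\chi^{-1}m)$ for all $m$. In that case \eqref{global} makes $0$ the only maximizer in \eqref{max} at $h=0$, and $A(K,\Delta,0)=a(0)=A(0,\Delta,0)$. If $\Lambda>1$, a small multiple of a vector violating this inequality does strictly better than $0$. This proves (ii).

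Part (iii) follows from the uniqueness of the maximizer when $\Lambda\le1$ and the joint continuity of $a$. For (iv), insert \eqref{global} in \eqref{max} to get the upper bound, and test with $m=(\chi^{-1}-\K)^{-1}h$ to get the lower bound.
\end{proof}

\section{The boundary in the glassy phase}

\subsection{The Model}

We now set $h=0$ and restore the temperature $T=1/\beta$:
\[
\Delta=\beta^2\Delta^0,\qquad K=\beta J_0\Delta^0,\qquad J_0\ge0 .
\]
This is the multipartite version of the usual $(J_0,T)$ plane, and it contains the Nishimori line $\beta=J_0$. Let $\D^0$ be the operator associated with $\Delta^0$, and let $T_c=\lambda(\D^0)^{1/2}$.

Join $s$ and $t$ by an edge when $\Delta^0_{st}>0$, loops included. We assume that this graph is connected and has at least one edge. Its \emph{classes} are its two colour classes if it is bipartite, and the single set $\mathcal S$ otherwise. Call the model \emph{semiregular} if the total variance $\sum_t\Delta^0_{st}\alpha_t$ felt by a spin of party $s$ is constant on each class.

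\begin{theorem}\label{T2}
At every temperature $T>0$, the system is magnetized if and only if $J_0>J_c(T)$. For $T\ge T_c$ one has $J_c(T)=T/T_c^2$. For $T<T_c$,
\begin{equation}\label{Jc}
J_c(T)=\frac1{T_c}\,\frac{\sqrt{\lambda(\D^0)\,\lambda(\chi^2\D^0)}}{\lambda(\chi\D^0)}\ \ge\ \frac1{T_c}.
\end{equation}
\begin{itemize}
\item[(i)] If the model is semiregular, the boundary is vertical: $J_c(T)=1/T_c$ for all $T<T_c$.
\item[(ii)] Otherwise $J_c(T)>1/T_c$ for all $T$ in some interval $(T_0,T_c)$. Thus, for $J_0$ slightly above $1/T_c$, the system acquires a magnetization on cooling and then loses it.
\end{itemize}
In particular, the bipartite SK model, with party sizes $\alpha$, $1-\alpha$ and $\Delta^0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, is magnetized if and only if
\begin{equation}\label{bip}
J_0>\max\Big\{\frac{T}{\sqrt{\alpha(1-\alpha)}}\,,\ \frac1{(\alpha(1-\alpha))^{1/4}}\Big\}.
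\end{equation}
\end{theorem}

\begin{remark}
In the notation of \cite{B}, the two-party glass has
\[
\D=\begin{pmatrix}\beta_\sigma^2&(1-\alpha)\beta_{\sigma\tau}^2\\ \alpha\beta_{\sigma\tau}^2&\beta_\tau^2\end{pmatrix}.
\]
For $\beta_{\sigma\tau}\ne0$, the boundary is vertical exactly when $\beta_\sigma=\beta_\tau=0$ or $\beta_\sigma^2+(1-\alpha)\beta_{\sigma\tau}^2=\beta_\tau^2+\alpha\beta_{\sigma\tau}^2$. A generic fully interacting model is therefore reentrant, unlike the SK model.
\end{remark}

The weak inequality in \eqref{Jc} is the one expected from Nishimori's gauge argument \cite{Nis}. The main point is to find the exact threshold, which requires an identity for $\chi$.

\subsection{First step: The diffusion framework}

Where $\zeta$ is constant, the Cole-Hopf transform turns \eqref{pde} into a heat equation. On such intervals Lopatto \cite{Lop} proved that $\Gamma''$ can only cross zero upwards. A sign condition of this kind cannot be added over the parties, so we need a quantitative form. The variables and the derivation of \eqref{Lprime} below follow \cite{Lop}; the two conclusions of the lemma go beyond that crossing property.

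\begin{lemma}\label{L3}
Suppose that $\zeta=v\in(0,1)$ on $[0,\bar r)$. Let $\Gamma=\Gamma_{q,0}$ and $L=\Gamma''/\Gamma'$. Then on $(0,\bar r)$ we have $L'>0$, and $L'>L^2$ wherever $L\ge0$.
\end{lemma}

\begin{proof}
Fix $r\in(0,\bar r)$. Primes on functions of $x$ denote space derivatives. Put
\[
C=U_{xx},\qquad b=vU_x,\qquad c=b'=vC,\qquad z=-\frac{C'}{2C},\qquad y=z-b,
\]
\[
j=y',\qquad\delta=zj-j',\qquad\psi=y+\frac xr,\qquad Y=4z^2-2c .
\]
We use the inequalities (S1) and (S3) of \cite{Lop}, proved in Section 3 there for every measure. In the present notation they read
\begin{equation}\label{S}
j\ge0,\qquad\delta\ge0\qquad(x\ge0).
\end{equation}
(The functions $Q$ and $H_x$ of \cite{Lop} are $j$ and $2\delta$.) All the integrands below are even, so signs need only be checked for $x>0$. There,
\[
y\ge0,\quad z\ge b>0,\quad\psi>0,\quad z'=c+j,\quad c'=-2zc,\quad Y'=12zc+8zj>0 .
\]

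Since $e^{vU}$ solves the backward heat equation, $X_r$ has density proportional to $e^{vU-x^2/2r}$. Let $\av{\cdot}$ be the average under the normalized weight
\[
w=C^2e^{vU-x^2/2r}.
\]
By \eqref{Gder}, $L=\av Y$. The functions just defined and their derivatives grow at most exponentially, while $w$ has Gaussian decay. This justifies the differentiations and integrations by parts that follow.

As $-w'/w=3z+\psi$, we have $\av{f'}=\av{f(3z+\psi)}$. The choices $f=z$, $b$, $xc$, $zj$ and $yj$ give
\begin{align}
\av j&=\av{3z^2+z\psi-c},\label{i1}\\
\av c&=\av{b(3z+\psi)}=\av{xc(5z+\psi)},\label{i2}\\
\av{Yj}&=2\av{j^2-z\psi j-z\delta},\label{i3}\\
\av{j^2}&=\av{y(2zj+\psi j+\delta)}.\label{i4}
\end{align}

\emph{A tail function.} Define the odd function
\[
\theta(x)=\frac1{w(x)}\int_x^\infty(Y-L)\,w,\qquad\text{so that}\qquad\mathrm{Cov}(Y,f)=\av{\theta f'} .
\]
We claim that
\begin{equation}\label{theta}
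0<\theta\le\tfrac32z\qquad(x>0).
\end{equation}
A centered even function which is nondecreasing on $(0,\infty)$ has nonnegative tail integrals there. The lower bound thus follows from $Y'>0$. For the upper bound, note that $G=z(3z+\psi)-z'$ is centered and that $\int_x^\infty Gw=zw$. Moreover
\[
\big(\tfrac32G-Y\big)'=zj+\tfrac32\big(z'\psi+z/r+\delta\big)\ge0 ,
\]
which proves \eqref{theta}.

\emph{The derivative of $L$.} Let $\mathcal T=\partial_r-y\,\partial_x$. Equation \eqref{pde} gives $\mathcal TC=jC$, and hence $\mathcal Tz=zj-j'/2$. Consequently
\[
\mathcal TY=Yj+4z\delta,\qquad\mathcal T\ln w-j=j+\tfrac12(\psi^2-z^2-c).
\]
The space derivative of the last expression is $\psi\psi'-\delta$. Since $L'=\av{\mathcal TY}+\mathrm{Cov}(Y,\mathcal T\ln w-y')$, we obtain
\begin{equation}\label{Lprime}
L'=\av{Yj}+\av{(4z-\theta)\delta}+\av{\theta\psi\psi'} .
\end{equation}

\emph{Proof that $L'>L^2$ when $L\ge0$.} We have $\av{Yj}=L\av j+\av{\theta j'}\ge L\av j-\av{\theta\delta}$. By \eqref{theta} and $\psi'\ge1/r$, equation \eqref{Lprime} gives $L'>L\av j$. By \eqref{i1},
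\[
\av j-L=\av c-\av{zb}+\av{zx}/r ,
\]
and this is nonnegative because $\av c\ge3\av{zb}$ by \eqref{i2}. The claim follows.

\emph{Proof that $L'>0$.} Put $\eta=2z-\theta$, so that $0\le\eta\le2z$ for $x>0$. Insert \eqref{i3} and $\psi'=j+1/r$ in \eqref{Lprime}:
\begin{equation}\label{three}
L'=\av{\eta\delta}+\av{2j^2-\eta yj}+\frac1r\av{\theta y-\eta xj+\theta x/r}.
\end{equation}
The first term is nonnegative. So is the second, by \eqref{i4}.

For the third, integration by parts gives $\mathrm{Cov}\big(Y,x(3z+\psi)\big)=\av{xY'}$. Since $3z+\psi=3b+4y+x/r$, this identity reads
\[
\av{\theta\big(3(b+xc)+4(y+xj)+2x/r\big)}=\av{12xzc+8xzj}.
\]
Rearranging, and using \eqref{theta} and then \eqref{i2},
\begin{align*}
\av{\theta y-\eta xj+\frac{\theta x}{2r}}&=3\av{xzc}-\tfrac34\av{\theta(b+xc)}\\
&\ge\tfrac38\av{5xzc-3zb}=\tfrac38\av{\psi(b-xc)}\ge0 .
\end{align*}
The last step holds because $b$ is concave on $[0,\infty)$. The third term of \eqref{three} is therefore at least $\av{\theta x}/(2r^2)>0$.
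\end{proof}

We now integrate these inequalities. The two functions
\[
E_1(\ell)=\frac{e^\ell-1}\ell=\int_0^1e^{k\ell}\,dk,\qquad E_2(\ell)=\frac1{E_1(-\ell)}=\frac\ell2+\frac\ell2\coth\frac\ell2
\]
are convex increasing bijections from $\mathbb R$ to $(0,\infty)$. Both have value $1$ and slope $\frac12$ at the origin. Let $\mathfrak a$ equal $E_1$ on $(-\infty,0]$ and $E_2$ on $[0,\infty)$, and let $\mathfrak b$ be defined with the two branches exchanged. Then $\mathfrak a$ and $\mathfrak b$ are also convex increasing bijections, and
\begin{equation}\label{ab}
\mathfrak a(\ell)\,\mathfrak a(-\ell)=\mathfrak b(\ell)\,\mathfrak b(-\ell)=1,\qquad\mathfrak b(-\ell)=e^{-\ell}\,\mathfrak a(\ell).
\end{equation}

\begin{lemma}\label{L4}
In the setting of Lemma \ref{L3}, let $\kappa=\Gamma(\bar r)/\bar r$ and $\ell=\ln\big(\Gamma'(\bar r)/\Gamma'(0)\big)$. Then
\[
\kappa/\Gamma'(0)<\mathfrak a(\ell),\qquad\kappa/\Gamma'(\bar r)<\mathfrak b(-\ell).
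\]
\end{lemma}

\begin{proof}
By \eqref{ab} it suffices to prove the first inequality. By Lemma \ref{L3}, $\ln\Gamma'$ is strictly convex. If $\ell\le0$, integrate the bound $\Gamma'(r)<\Gamma'(0)e^{\ell r/\bar r}$.

If $\ell>0$, let $r_1$ be the last point where $\Gamma'=\Gamma'(0)$. Then $r_1\ge\Gamma(r_1)/\Gamma'(0)$, and $L>0$ on $(r_1,\bar r)$. On this interval $\ln\Gamma'$ is strictly convex as a function of $\Gamma$, since its second derivative in that variable is $(L'-L^2)/\Gamma'^2$. Hence
\[
\bar r-r_1=\int_{\Gamma(r_1)}^{\Gamma(\bar r)}\frac{d\Gamma}{\Gamma'}>\frac{\Gamma(\bar r)-\Gamma(r_1)}{\Gamma'(0)\,\mathfrak a(\ell)} .
\]
Add the two bounds and use $\mathfrak a(\ell)\ge1$.
\end{proof}

\subsection{Second step: The susceptibilities}

For a single party, the next identity is Toulouse's $\beta\chi=1$, established in \cite{Pei} from \cite{Lop}.

\begin{proposition}\label{P2}
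If $\lambda(\D)\le1$, then $p^0=0$ and $\chi=\mathbf 1$. If $\lambda(\D)>1$, then $p^0\ne0$ and $\lambda(\chi^2\D)=1$.
\end{proposition}

\begin{proof}
Write $p,q$ for $p^0,q^0$, and $\Gamma(r)=(\Gamma_{q_s,0}(r_s))_s$ for $r\in[0,\infty)^{\mathcal S}$. By Lemma \ref{L2}, $\Gamma'(0)=\chi^2$, and every $q(u)$ solves $r=\D\Gamma(r)$. Since the graph is connected, a nonzero solution has all its entries positive. It is then a Perron vector, so
\begin{equation}\label{perron}
\lambda\big(\D\,\Gamma(r)/r\big)=1 .
\end{equation}
Let $v=\inf\{u:q(u)\ne0\}$, with $v=1$ if $q=0$.

\emph{Stability.} We first show that
\begin{equation}\label{stab}
\lambda\big(\D\,\Gamma'(r^*)\big)\le1
\end{equation}
in each of the following situations:
\begin{itemize}
\item $v=1$ and $r^*=0$;
\item $0<v<1$, $q(v)\ne0$ and $r^*=0$;
\item $v<1$ and $r^*=q(v)\ne0$.
\end{itemize}
Let $I=[v-\varepsilon,v)$ in the first two cases and $I=[v,v+\varepsilon)$ in the third. Let $\tilde q$ equal $q$ outside $I$ and a constant vector $r$ on $I$. Here $0\le r\le q(v)$, or $r\ge0$ is arbitrary if $v=1$, so that $\tilde q\in\Q^{\mathcal S}$. With $\tilde p=T_0\tilde q$, equation \eqref{tangent} gives
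\[
\HH_0(\tilde p)=A_0+\sum_s\alpha_s\phi_0(\tilde q_s)+\frac12\int\big[(\tilde p,\tilde q)-\xi(\tilde p)\big].
\]
By \eqref{pert}, $\tilde p=\Gamma(\tilde q)+O(\varepsilon)$ uniformly. Outside $I$, the last integrand differs from $(p,q)-\xi(p)$ by $-\xi(\tilde p-p)=O(\varepsilon^2)$. Using \eqref{pert} once more,
\[
0\le\HH_0(\tilde p)-\HH_0(p)=\frac\varepsilon2\big[W(r)-W(r^*)\big]+o(\varepsilon),
\]
where
\[
W(r)=(\Gamma(r),r)-\sum_s\alpha_s\int_0^{r_s}\Gamma_s-\xi(\Gamma(r)).
\]
Thus $W(r)\ge W(r^*)$ for all admissible $r$. Now $\partial_sW=\alpha_s\Gamma_s'(r_s)\,[r-\D\Gamma(r)]_s$. Let $\gamma=\Gamma'(r^*)$, and let $e>0$ be the Perron vector of $\D\gamma$. With the sign that keeps $r$ admissible, and $k\downarrow0$,
\[
W(r^*\pm ke)-W(r^*)=\tfrac12k^2\big(1-\lambda(\D\gamma)\big)(e,\gamma e)+o(k^2).
\]
This proves \eqref{stab}.

\emph{No jump from the origin.} Suppose that $v<1$ and $\bar q=q(v)\ne0$. Put $\bar p=\Gamma(\bar q)$ and $\kappa=\bar p/\bar q$. For each party, $\zeta_s=v$ on $[0,\bar q_s)$.

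If $v=0$, then $\Gamma_s''>0$ on $(0,\bar q_s)$ by \eqref{Gder}. So $\Gamma'(\bar q)>\kappa$, and \eqref{perron} contradicts \eqref{stab}.

If $v>0$, consider
\[
P_{st}=\frac{\Delta_{st}\alpha_t\bar p_t}{\bar q_s},\qquad\pi_s=\alpha_s\bar p_s\bar q_s .
\]
The matrix $P$ is stochastic, and $\pi_sP_{st}$ is symmetric. Let $\gamma=\Gamma'(0)$, let $e$ be the Perron vector of $\D\gamma$, and let $f=\gamma e/\bar p$. By \eqref{stab}, $Pf/f\le\kappa/\gamma$. Put $\ell_s=\ln\big(\Gamma_s'(\bar q_s)/\Gamma_s'(0)\big)$. Lemma \ref{L4} and the concavity of $\mathfrak a^{-1}$ give
\[
\ell_s>\mathfrak a^{-1}\Big(\sum_tP_{st}\frac{f_t}{f_s}\Big)\ge\sum_tP_{st}\,\mathfrak a^{-1}\Big(\frac{f_t}{f_s}\Big).
\]
By \eqref{ab}, $\mathfrak a^{-1}(f_t/f_s)$ is antisymmetric in $s,t$. Summing against $\pi$, we find $\sum_s\pi_s\ell_s>0$. The same argument with $\gamma=\Gamma'(\bar q)$ and $\mathfrak b$ gives $-\sum_s\pi_s\ell_s>0$. This is a contradiction.

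\emph{Conclusion.} If $p=0$, then $\chi=\mathbf 1$, and $\lambda(\D)\le1$ by \eqref{stab}. If $p\ne0$, then $v<1$ and $q(v)=0$. So the nonzero solutions $q(u)$ tend to $0$ as $u\downarrow v$, and \eqref{perron} gives $\lambda(\D\chi^2)=1$. In this case $\chi_s<1$ for every $s$, so $\lambda(\D)>1$.
\end{proof}

\subsection{Third step: The shape of the boundary}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} gives $J_c(T)=T/\lambda(\chi\D^0)$. By Proposition \ref{P2}, $\chi=\mathbf 1$ for $T\ge T_c$, and $\lambda(\chi^2\D^0)=T^2$ for $T<T_c$. This gives both formulas for $J_c$.

Let $M_{st}=\sqrt{\alpha_s\alpha_t}\,\Delta^0_{st}$. For $k=0,1,2$,
\[
\lambda(\chi^k\D^0)=\max_{\sum x_s^2=1}\ \sum_{s,t}M_{st}(\chi_s\chi_t)^{k/2}x_sx_t .
\]
Apply the Cauchy-Schwarz inequality at the positive maximizer for $k=1$. This proves the inequality in \eqref{Jc}, and shows that equality forces $\chi_s\chi_t$ to be the same on all edges. The converse is clear from the display. So equality holds if and only if $\chi$ is constant on each class.

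(i) Let $d=\D\mathbf 1$, which is constant on each class. At $p=p^0$ write
\[
\HH_0(p)=A_0+\frac12\sum_{s,t}\alpha_s\alpha_t\Delta_{st}\,\mathcal E_{st},\qquad\mathcal E_{st}=\frac{V_0(p_s)}{d_s}+\frac{V_0(p_t)}{d_t}-\frac12\int p_sp_t .
\]
If there are two classes, choose an edge $\{s,t\}$ minimizing $\mathcal E_{st}$. Assign $p_s$ to the whole class of $s$, and $p_t$ to the whole class of $t$.

If there is one class, then $\mathcal E_{st}\ge\frac12(\mathcal E_{ss}+\mathcal E_{tt})$. Assign to all parties the path $p_s$ minimizing $\mathcal E_{ss}$. This is the reduction known for balanced models \cite{BS,CIM1}.

In both cases $\HH_0$ does not increase. By (C), $p^0$ is constant on each class, and hence so is $\chi$.

(ii) Suppose that equality holds in \eqref{Jc} along a sequence $T_n\uparrow T_c$. We show that the model is semiregular. Let $p^n,q^n,\Gamma^n,\D_n$ correspond to $T_n$, and let $\D$ correspond to $T_c$, so that $\lambda(\D)=1$.

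By Lemma \ref{L2} and Proposition \ref{P2}, $p^n\to0$ in $L^1$. Hence $\Gamma^n$ converges uniformly to the function $\Gamma^\infty$ of the zero path. By \eqref{Gder}, $\Gamma_s^\infty(r_s)<r_s$ for $r_s>0$. Any limit point $r$ of $q^n(1-)$ solves $r=\D\Gamma^\infty(r)$. Pairing this equation with the Perron vector of $\D$ gives $r=0$. Thus $q^n\to0$ uniformly.

The second derivatives of $\Gamma^n$ are uniformly bounded, and $(\Gamma^n)'(0)\to\mathbf 1$. Therefore $p^n=(1+o(1))\,\D_np^n$, componentwise and uniformly in $u$. Integrating, we see that the normalized vectors $\int p^n=\mathbf 1-\chi$ converge to the Perron vector $e$ of $\D$. They are constant on each class, so $e$ is too. The equation $\D e=e$ then gives $d_s=e_s/e_t$ for any neighbour $t$ of $s$. Hence $d$ is constant on each class.

Finally, the bipartite SK model is semiregular, because each class is a single party. It has $T_c^2=\sqrt{\alpha(1-\alpha)}$, which gives \eqref{bip}.
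\end{proof}

\section{Conclusions and Outlooks}

We have joined the ferromagnet and the spin glass of \cite{B} in one model, and determined its magnetized region at all positive temperatures, for any number of parties and any variances. Outside this region the pressure equals that of the unbiased glass. The argument rests on a sum rule whose remainder has a sign for ordered trial paths, whether or not the interaction is convex.

The criterion involves one susceptibility per party, and in the glassy phase these obey one exact relation. For semiregular models with means proportional to the variances, this is enough to give the boundary in closed form. For all other models of that family it leads to reentrance.

Several questions remain. In general we have no closed form for the individual susceptibilities. Strict reentrance is proved only in an interval below $T_c$. We have also not treated zero temperature, nor the transitions which may occur inside the magnetized phase.

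\end{document}
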